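\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title{Quantum D-branes as complete invariants of exotic smooth $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselmeyer-Maluga and Kr\'ol proposed that a small exotic $\R^4$ embedded in another one determines a quantum D-brane, i.e.\ a K-oriented homomorphism of separable $C^\star$ algebras. Their correspondence is many-to-one and has no converse. We construct algebras for which it becomes exact. To every smooth 4-manifold $M$ we attach an AF algebra $\A_M$ and its unitized cone $\C_M$. The Morita class of either algebra determines $M$ up to diffeomorphism. A 4-manifold $N$ embeds smoothly in $M$ if and only if $\C_N$ is a quotient of $\C_M$. The quotient maps are quantum D-branes, and we classify their kernels. For connected noncompact $M$, in particular for every small or large exotic $\R^4$, the primitive ideal space of $\A_M$ alone determines the smooth structure. The same assertion for closed 4-manifolds is equivalent to the 4-dimensional PL Schoenflies conjecture.

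\medskip\noindent
\emph{Keywords:} exotic $\R^4$; quantum D-branes; AF algebras; Schoenflies problem.
\end{abstract}

\section{Introduction}

In this paper we ask how much of 4-dimensional smoothness can be carried by quantum D-branes. In the framework of Brodzki, Mathai, Rosenberg and Szabo \cite{BMRS}, spacetime and brane are separable $C^\star$ algebras, and the position of the brane is a K-oriented homomorphism between them. The commutative algebra $C_0(M)$ sees only the topology of $M$. Connes' reconstruction theorem \cite{Connes} recovers smoothness, but needs a Dirac operator as further input.

Asselmeyer-Maluga and Kr\'ol \cite{AK} represent a small exotic $\R^4$ by the convolution algebra of a codimension-1 foliation of $S^3$. They state two theorems: the K-homology of the foliation is an invariant of the exotic $\R^4$, and an embedded exotic $\R^4$ determines a quantum D-brane in the algebra of the ambient one. They note that the second correspondence is many-to-one and does not reach all branes. The underlying relation with foliations is formulated relative to a fixed radial family in \cite{AK09,AK11}.

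We keep their notion of brane and replace the foliation algebra by two algebras, $\A_M$ and $\C_M$, defined for every smooth 4-manifold $M$. Both statements then become equivalences:
\begin{itemize}
\item The ordered group $K_0(\A_M)$ is a complete diffeomorphism invariant (Theorem~\ref{thm:K}).
\item For connected noncompact $M$, so is the topological space $\Prim\A_M$, which plays the role of the leaf space. For closed $M$ this space remembers exactly the punctured manifold, and it is complete if and only if the Schoenflies conjecture holds (Theorem~\ref{thm:prim}).
\item Every open subset $U\subset M$ gives quantum D-branes $\C_M\to\C_U$. Up to isomorphism of the target, every surjection $\C_M\to\C_N$ is one of these, and its kernel determines $U$ (Theorem~\ref{thm:brane}).
\end{itemize}

Our basic tool is the duality of Baker and Beynon between polyhedra and lattice-ordered groups of piecewise linear functions \cite{Baker,Bey1,Bey2}. The idea of realizing such groups as $K_0$ of AF algebras is due to Mundici \cite{Mun86,Mun88}. For closed $M$, Theorem~\ref{thm:K} is essentially a combination of these works with smoothing theory. Iannella and Weinstein \cite{IW} recently built countable complete invariants of noncompact PL manifolds from rational polyhedra, so the mere existence of such an invariant is not new. We return to their work in section~\ref{sec:disc}. A different AF algebra was proposed for compact 4-manifolds in \cite{Nik}. It is stationary, so it has only countably many Morita classes, whereas there are uncountably many exotic $\R^4$'s. To our knowledge, Theorem~\ref{thm:brane} and the equivalence with the Schoenflies conjecture have no counterpart in these works.

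The next section contains the PL topology, including an absorption lemma based on Mazur's infinite swindle \cite{Mazur}. In section~\ref{sec:alg} we construct the algebras and their K-orientations. The theorems are stated and proved in section~\ref{sec:main}, and the last section discusses their scope.

\section{Exotic $\R^4$ and rational polyhedra}

The topological part of the argument has four steps:
\begin{enumerate}
\item In dimension 4, a smooth structure is the same as a PL structure.
\item A PL structure can be described by countably many rational data.
\item The lattice of rational polyhedra recovers each 4-simplex up to replacement by a Schoenflies ball.
\item In a noncompact manifold these balls can be absorbed at infinity.
\end{enumerate}

Manifolds are nonempty and second countable, and have no boundary unless one is mentioned. Complexes are locally finite. We use the following classical results.

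\medskip\noindent
Fact 1 \cite{Whitehead,Munkres,Cerf,HM}: \emph{A smooth manifold has a Whitehead triangulation. The resulting PL structure is unique up to PL homeomorphism and is compatible with passing to open subsets. Every PL 4-manifold arises in this way, and two smooth 4-manifolds are diffeomorphic if and only if they are PL homeomorphic.}

\medskip\noindent
Fact 2 \cite{Moise,RS}: \emph{(a) A polyhedron homeomorphic to a ball of dimension at most 3 is a PL ball. (b) A PL 2-sphere in $S^3$ bounds PL balls on both sides. Applied to links, this shows that both closed complementary regions of a PL 3-sphere in $S^4$ are PL manifolds with boundary. (c) The closed complement of a PL $n$-ball in $S^n$ is a PL ball. (d) A PL homeomorphism between the boundaries of two PL balls extends over the balls by coning.}

\medskip
Fix a Whitehead triangulation $K$ of a smooth 4-manifold $M$. A point is \emph{rational} if its barycentric coordinates are rational. A \emph{rational simplex} is a linear simplex with rational vertices inside a simplex of $K$. A \emph{rational polyhedron} is a finite union of rational simplices.

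Every open $U\subset M$ has arbitrarily fine triangulations by rational simplices. Any finite family of rational polyhedra in $U$ consists of full subcomplexes of a suitable one. Indeed, the usual proofs \cite{RS} only intersect cells and star at barycentres, which preserves rationality. A rational triangulation of $U$ defines the same rational points and polyhedra in $U$ as $K$ does.

Let $G(M)$ be the set of continuous functions $f:M\to\R$ whose support is a finite union of rational simplices, on each of which $f$ is affine with rational values at the vertices. With the pointwise order, $G(M)$ is a countable vector lattice over $\Q$. For open $U$, extension by zero identifies $G(U)$ with $\{f\in G(M):\supp f\subset U\}$.

The first lemma goes back to Beynon \cite{Bey1}; see \cite{IW} for infinite complexes.

\begin{lemma}\label{lem:rat}
If $M$ and $N$ are PL homeomorphic, then some homeomorphism $M\to N$ is a simplicial isomorphism between rational triangulations.
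\end{lemma}

\begin{proof}
A PL homeomorphism is simplicial for suitable subdivisions $K'$, $L'$ of the given triangulations $K$, $L$ \cite{Hudson}. By symmetry it suffices to show that $K'$ is isomorphic to a rational subdivision of $K$.

Move each vertex of $K'$ to a nearby rational point of the same open simplex of $K$. Extend this affinely over the simplices of $K'$ to a map $\theta:M\to M$, which sends each $\sigma\in K$ into itself. If the finitely many vertices in $\sigma$ move little enough, then $\theta-\mathrm{id}$ has Lipschitz constant less than $1$ on $\sigma$, so $\theta|_\sigma$ is injective. It is also onto, as is every continuous self-map of a simplex that preserves all faces. Each vertex lies in finitely many simplices of $K$, so all these smallness conditions can be met at once. Then $\theta(K')$ is the required subdivision.
\end{proof}

Put $\coz f=\{x:f(x)\ne0\}$ and $\Lambda(M)=\{\coz f:f\in G(M)\}$. This is a basis of relatively compact open sets, and a lattice under union and intersection. We call a homeomorphism \emph{polyhedral} if it and its inverse carry rational polyhedra to rational polyhedra.

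\begin{lemma}\label{lem:lat}
\begin{enumerate}
\item[(a)] For $f,g\ge0$ in $G(M)$, one has $\coz f\subset\coz g$ if and only if $f\le ng$ for some integer $n$.
\item[(b)] The maximal proper ideals of the lattice $\Lambda(M)$ are the sets $\Lambda_x=\{V:x\notin V\}$, $x\in M$. Every proper ideal lies in one of them.
\item[(c)] The lattice isomorphisms $\Lambda(M)\to\Lambda(N)$ are exactly the maps $V\mapsto h(V)$ with $h$ a polyhedral homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), triangulate so that $f$ and $g$ are affine on each simplex, and compare them at the finitely many vertices where $f\ne0$.

Next let $P$ be a rational polyhedron, realized as a full subcomplex. Let $k$ be the simplexwise affine function equal to $0$ at the vertices of $P$ and to $1$ at the others. Then $\coz(|f|\wedge k)=\coz f\setminus P$. Hence $V\setminus P\in\Lambda(M)$ for every $V\in\Lambda(M)$.

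For (b), suppose that an ideal lies in no $\Lambda_x$. Its members then cover $M$, and finitely many of them cover any given $V\in\Lambda(M)$. So the ideal is not proper. To see that $\Lambda_x$ is maximal, let $x\in W\in\Lambda(M)$ and choose a rational simplex $P$ with $x\in P\subset W$. Every $V$ is contained in $W\cup(V\setminus P)$, and $V\setminus P\in\Lambda_x$.

For (c), note that a compact union of open simplices of a rational triangulation is a rational polyhedron. It follows that the rational polyhedra are exactly the compact sets $V\setminus V'$ with $V,V'\in\Lambda(M)$. Likewise, the members of $\Lambda(M)$ are exactly the open sets $O=P\setminus P'$ with $P,P'$ rational polyhedra. Indeed $\coz f$ has this form, and conversely $O=W\setminus(\overline W\setminus O)$ for any $W\in\Lambda(M)$ containing $P$. Thus a homeomorphism is polyhedral if and only if it carries $\Lambda(M)$ onto $\Lambda(N)$. Finally, by (b), a lattice isomorphism $\alpha$ induces a bijection $h:M\to N$ with $h(V)=\alpha(V)$. This is a homeomorphism because both lattices are bases.
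\end{proof}

A \emph{Schoenflies ball} is a compact PL 4-manifold that embeds piecewise linearly in $S^4$ and whose boundary is a PL 3-sphere. The 4-dimensional PL \emph{Schoenflies conjecture} asserts that every Schoenflies ball is a PL ball. Given a triangulation $T$ of a 4-manifold, a \emph{Schoenflies modification} of $T$ is obtained from the 3-skeleton $T^{3}$ by attaching, for each 4-simplex $\sigma$, a Schoenflies ball $B_\sigma$ along a PL homeomorphism $\partial\sigma\to\partial B_\sigma$.

\begin{lemma}\label{lem:mod}
Let $h:M\to N$ be a homeomorphism of PL 4-manifolds which takes every rational simplex onto a polyhedron. Then $N$ is a Schoenflies modification of a triangulation of $M$.
\end{lemma}

\begin{proof}
Choose a rational triangulation $T$ so fine that the image of each simplex lies in a PL chart of $N$. For $\dim\tau\le3$, the polyhedron $h(\tau)$ is a PL ball with boundary $h(\partial\tau)$, by Fact 2(a). Coning, by induction on the dimension, gives a PL embedding $g:T^3\to N$ with $g(\tau)=h(\tau)$ for all such $\tau$. For a 4-simplex $\sigma$, the set $B_\sigma=h(\sigma)$ lies in a chart and is a closed complementary region of the PL sphere $g(\partial\sigma)$. By Fact 2(b) it is a Schoenflies ball.
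\end{proof}

The next lemma makes a Schoenflies ball standard by adding a piece of a neighbouring cell.

\begin{lemma}\label{lem:bite}
Let a Schoenflies ball $B$ and a PL 4-ball $Q$ meet in a PL 3-ball $D$ lying in both boundaries. Then there is a compact PL 4-manifold $Z\subset Q$ with $Z\cap\partial Q=D$ such that $B\cup Z$ is a PL ball. Moreover $\partial Z=D\cup D'$, where $D'$ is a PL 3-ball with $D\cap D'=\partial D=\partial D'$.
\end{lemma}

\begin{proof}
Embed $B$ in $S^4$ and let $B'$ be its closed complement. Choose a bicollar $\partial B\times[-1,1]$ with $\partial B\times[0,1]\subset B'$. Let $D^c$ be the closed complement of $D$ in $\partial B$, which is a 3-ball. Put
\[
E=D^c\times[0,1],\qquad E'=D\times[-1,0],\qquad Z=\overline{B'\setminus E}.
\]
Then $Z\cap B=D$ and $\partial Z=D\cup D'$ with $D'=(\partial D\times[0,1])\cup(D^c\times1)$. By Fact 2(c), both $B\cup Z=\overline{S^4\setminus E}$ and $Q_0=\overline{S^4\setminus E'}$ are PL balls. Also $Z\subset Q_0$ and $Z\cap\partial Q_0=D$. By Fact 2(c) and (d), the identity of $D$ extends first to a PL homeomorphism $\partial Q_0\to\partial Q$ and then to one $Q_0\to Q$. Use this map to transport $Z$ into $Q$.
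\end{proof}

\begin{lemma}[Absorption]\label{lem:abs}
Let $T$ triangulate a connected noncompact PL 4-manifold $M$. Then every Schoenflies modification $N$ of $T$ is PL homeomorphic to $M$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the 4-simplices and whose edges are their common 3-faces. It is connected, infinite and 5-valent. We first list its vertices so that each has a later neighbour.

Exhaust the vertices by finite sets $\emptyset=F_0\subset F_1\subset\cdots$ such that all components of $\Gamma\setminus F_k$ are infinite. This is achieved by adding to a finite set the finite components of its complement. List $F_{k+1}\setminus F_k$ after $F_k$, in order of decreasing distance, within $\Gamma\setminus F_k$, from the complement of $F_{k+1}$. The first step of a shortest path to that complement leads from $\sigma$ to a later neighbour $s(\sigma)$.

Now treat the 4-simplices in this order. At each stage $N$ is presented as a Schoenflies modification of $T$, with cells $B_\sigma$ and a PL embedding $g:T^3\to N$. To treat $\sigma$, put $\sigma'=s(\sigma)$ and choose a PL 3-ball $D$ in the interior of $g(\sigma\cap\sigma')$. A collar of $\partial B_{\sigma'}$ gives a PL 4-ball $Q\subset B_{\sigma'}$ with $Q\cap\partial B_{\sigma'}=D$. Take $Z$ and $D'$ from Lemma~\ref{lem:bite}, and make the replacements
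\[
B_\sigma\ \mapsto\ B_\sigma\cup Z,\qquad B_{\sigma'}\ \mapsto\ \overline{B_{\sigma'}\setminus Z}.
\]
Redefine $g$ on $g^{-1}(D)$ as a PL homeomorphism onto $D'$ with the same boundary values.

The new $B_\sigma$ is a PL ball. The new $B_{\sigma'}$ lies in the old one and is bounded by the new sphere $g(\partial\sigma')$, so it is a Schoenflies ball by Fact 2(b). No other cell changes. Since $\sigma'$ comes later than $\sigma$, a cell that has been treated is never changed again.

Each cell changes at most six times, so the cells and $g$ stabilize. The final $B_\sigma$ lies in the union of the original cells of $\sigma$ and $s(\sigma)$. Hence the final cells form a locally finite decomposition of $N$ into PL balls, attached along $g$. Coning extends $g$ to a PL homeomorphism $M\to N$.
\end{proof}

\section{From polyhedra to quantum D-branes via K-theory}\label{sec:alg}

\subsection{The AF algebra of a 4-manifold: K-theory and ideals}

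A \emph{scale} in an ordered group is a hereditary, upward directed subset of the positive cone which generates that cone. Ideals of $C^\star$ algebras are closed and two-sided.

\medskip\noindent
Fact 3 \cite{Elliott,EHS,Effros}: \emph{A countable lattice-ordered abelian group with a scale is the scaled ordered $K_0$ group of a separable AF algebra $A$, unique up to isomorphism. The map $I\mapsto K_0(I)$ is a lattice isomorphism from ideals of $A$ to order ideals of $K_0(A)$. One has $K_0(A/I)=K_0(A)/K_0(I)$. The scales of $I$ and $A/I$ are the restriction and the image of the scale of $A$. Morita equivalent AF algebras have isomorphic ordered $K_0$ groups.}

\begin{definition}
The algebra $\A_M$ is the AF algebra with $K_0(\A_M)=G(M)$ and scale $\{f:0\le f\le1\}$.
\end{definition}

By Fact 1 and Lemma~\ref{lem:rat}, its isomorphism class depends only on the diffeomorphism type of $M$. Like every AF algebra, $\A_M$ is the convolution algebra of an \'etale equivalence relation \cite{Renault}. This is why we regard $\Prim\A_M$ as an analogue of the leaf space of a foliation.

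\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item[(a)] $\Prim\A_M$ and $\Prim\A_N$ are homeomorphic if and only if there is a polyhedral homeomorphism $M\to N$.
\item[(b)] The maximal ideals of $\A_M$ are the ideals $I_x$, $x\in M$, with $K_0(I_x)=\{f:f(x)=0\}$. They form a subspace of $\Prim\A_M$ homeomorphic to $M$, and their intersection is zero.
\item[(c)] $\A_M/I_x$ is unital. Its $K_0$ group is a nonzero $\Q$-vector space, of dimension $1$ exactly when $x$ is rational.
\item[(d)] Each primitive ideal lies in exactly one $I_x$, and the resulting map $\pi:\Prim\A_M\to M$ is continuous. For nonempty open $U\subset M$, the ideal corresponding to $\pi^{-1}(U)$ is isomorphic to $\A_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact 3 and Lemma~\ref{lem:lat}(a), the ideal lattice of $\A_M$ is the lattice of ideals of $\Lambda(M)$. Its compact elements form a copy of $\Lambda(M)$. For a separable algebra the primitive ideals are the prime ones, so the space $\Prim$ and the ideal lattice determine each other. Thus (a) follows from Lemma~\ref{lem:lat}(c).

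The list of maximal ideals comes from Lemma~\ref{lem:lat}(b). The open sets of $\Prim\A_M$ meet this list in the unions of members of $\Lambda(M)$, which are all the open sets of $M$. A function vanishing at every $x$ is zero. This proves (b).

The group $K_0(\A_M/I_x)=\{f(x):f\in G(M)\}$ is the $\Q$-span of the barycentric coordinates of $x$, whose sum is $1$. Its scale has the largest element $1$, so the quotient is unital. This proves (c).

Let $H\subset G(M)$ be the order ideal of a primitive ideal. By primeness, $f\wedge g=0$ implies $f\in H$ or $g\in H$. Distinct points are separated by such a pair $f,g$, so $H$ vanishes at exactly one point $x$. If $x\in U$, then $G(U)\not\subset H$. If $x\notin U$, each $f\ge0$ in $G(U)$ vanishes near $x$. Then $f\wedge g=0$ for some $g$ with $g(x)>0$, and so $f\in H$. Hence $\pi^{-1}(U)$ is the open set belonging to the order ideal $G(U)$. Its scale is that of $\A_U$, and (d) follows.
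\end{proof}

From now on we identify $\A_U$ with this ideal, and write $d(x)$ for the image of $d\in\A_M$ in $\A_M/I_x$. By the Dauns--Hofmann theorem \cite{RW}, the map $\pi$ makes $C_b(M)$ act by central multipliers, with $(\varphi d)(x)=\varphi(x)d(x)$. The closed span of $C_0(U)\A_M$ is $\A_U$.

\subsection{The cone algebra and KK-theory}

We use the notion of brane from \cite{AK}, which follows \cite{BMRS}. A separable algebra $A$ is a \emph{strong Poincar\'e duality algebra} of dimension $0$ if there are classes $\Delta_A\in KK(A\otimes A^\circ,\mathbb C)$ and $\Delta_A^\vee\in KK(\mathbb C,A\otimes A^\circ)$ such that
\[
\Delta_A^\vee\otimes_{A^\circ}\Delta_A=1_A,\qquad \Delta_A^\vee\otimes_{A}\Delta_A=1_{A^\circ}.
\]
Every $\star$-homomorphism $\phi:A\to B$ between two such algebras is strongly K-oriented, with wrong-way class
\begin{equation}\label{eq:gysin}
\phi!=\Delta_A^\vee\otimes_{A^\circ}[\phi^\circ]\otimes_{B^\circ}\Delta_B\in KK(B,A).
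\end{equation}
A \emph{generalized stable quantum D-brane} in $A$, represented by $B$, is a strongly K-oriented $\star$-homomorphism $A\to B$. Surjective ones are the analogues of embedded world-volumes.

\begin{definition}
The algebra $\C_M$ is the unitization of $C_0((0,1],\A_M)$. We write $\chi:\C_M\to\mathbb C$ for its canonical character and $u:\mathbb C\to\C_M$ for its unit.
\end{definition}

\begin{lemma}\label{lem:pd}
$\C_M$ is a separable nuclear strong Poincar\'e duality algebra. Every unital $\star$-homomorphism $\phi:\C_M\to\C_N$ is a generalized stable quantum D-brane, and $\phi!=[u\circ\chi]$ generates $KK(\C_N,\C_M)\cong\mathbb Z$.
\end{lemma}

\begin{proof}
Separability and nuclearity are inherited from $\A_M$. Rescaling $t\mapsto st$, $0\le s\le1$, is a homotopy from $u\circ\chi$ to the identity. So $u$ and $\chi$ are mutually inverse KK-equivalences, and $\Delta=[\chi\otimes\chi^\circ]$, $\Delta^\vee=[u\otimes u^\circ]$ satisfy the duality equations. Since $\chi\circ\phi\circ u=\mathrm{id}_{\mathbb C}$, formula (\ref{eq:gysin}) gives $\phi!=[u\circ\chi]$.
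\end{proof}

If $e$ is homeomorphic to $\R^4$, then $\C_e$ is KK-equivalent to $C_0(e)$ by Bott periodicity. In that case the group of brane charges is the classical one.

For $a\in\C_M$ and $(t,x)\in(0,1]\times M$, let $a(t,x)\in\A_M/I_x$ be the evaluation of $a$, and let $J_{t,x}$ be the kernel of this evaluation. The primitive ideal space of $C_0((0,1],\A_M)$ is $(0,1]\times\Prim\A_M$. Lemma~\ref{lem:ideal} therefore gives the following.
\begin{itemize}
\item[(i)] The maximal ideals of $\C_M$ are $\ker\chi$ and the $J_{t,x}$. The latter form a subspace of $\Prim\C_M$ homeomorphic to $(0,1]\times M$.
\item[(ii)] The intersection of all $J_{t,x}$ is zero.
\item[(iii)] Among the simple quotients, only the one by $\ker\chi$ has $K_0\cong\mathbb Z$. The quotient by $J_{t,x}$ has $K_0\cong\Q$ exactly when $x$ is rational.
\end{itemize}

\section{Smooth 4-manifolds and their branes in $C^\star$ algebras}\label{sec:main}

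\subsection{Exotic $\R^4$, ordered K-theory and the primitive ideal space}

We begin with the counterpart of the first theorem of \cite{AK}.

\begin{theorem}\label{thm:K}
For smooth 4-manifolds $M$ and $N$ the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ and $N$ are diffeomorphic;
\item[(b)] $\A_M\cong\A_N$;
\item[(c)] $\A_M$ and $\A_N$ are Morita equivalent;
\item[(d)] $K_0(\A_M)\cong K_0(\A_N)$ as ordered groups.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (d)$\Rightarrow$(a) remains to be shown. An order isomorphism $\Phi:G(M)\to G(N)$ is $\Q$-linear and preserves the lattice operations. By Lemma~\ref{lem:lat} there is a homeomorphism $h:M\to N$ with $\coz\Phi f=h(\coz f)$ for all $f$.

Let $y=h(x)$, and let $g\ge0$ satisfy $g(x)>0$. For rational $q$, the function $(f-qg)^+$ vanishes at $x$ if and only if $(\Phi f-q\Phi g)^+$ vanishes at $y$. Hence $f(x)/g(x)=\Phi f(y)/\Phi g(y)$. Apply this to the barycentric coordinate functions $b_v$ of $K$, taking for $g$ the sum of those that are positive at $x$. We obtain
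\begin{equation}\label{eq:proj}
b_v(h^{-1}y)=\frac{\Phi b_v(y)}{w(y)},\qquad w=\sum_{v'}\Phi b_{v'}>0 .
\end{equation}

The supports of the $\Phi b_v$ form a locally finite family. So $N$ has a triangulation $L$ on whose simplices all $\Phi b_v$ are affine. Let $\tau\in L$ have vertices $y_i$. Those $\Phi b_v$ that do not vanish identically on $\tau$ are positive on its interior. The corresponding vertices $v$ therefore span a simplex of $K$ containing $h^{-1}(\tau)$. In that simplex, (\ref{eq:proj}) reads
\[
h^{-1}\Big(\sum_i t_iy_i\Big)=\frac{\sum_i t_i\,w(y_i)\,h^{-1}(y_i)}{\sum_i t_i\,w(y_i)} .
\]
As $h^{-1}$ is injective, the points $h^{-1}(y_i)$ are affinely independent, and $h^{-1}(\tau)$ is the linear simplex they span. Thus $h^{-1}(L)$ is a subdivision of $K$ isomorphic to $L$. So $M$ and $N$ are PL homeomorphic, and diffeomorphic by Fact 1.
\end{proof}

The proof used the values of the functions in $G(M)$. The primitive ideal space retains only their zero sets. For an exotic $\R^4$ this loses nothing.

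\begin{theorem}\label{thm:prim}
Let $M$ and $N$ be connected smooth 4-manifolds.
\begin{enumerate}
\item[(a)] If $M$ is noncompact, then $\Prim\A_M$ and $\Prim\A_N$ are homeomorphic if and only if $M$ and $N$ are diffeomorphic.
\item[(b)] If $M$ and $N$ are closed, then $\Prim\A_M$ and $\Prim\A_N$ are homeomorphic if and only if $M\setminus\{\mathrm{pt}\}$ and $N\setminus\{\mathrm{pt}\}$ are diffeomorphic.
\item[(c)] The space $\Prim\A_M$ is a complete diffeomorphism invariant of closed connected 4-manifolds if and only if the 4-dimensional PL Schoenflies conjecture holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A homeomorphism of the primitive ideal spaces gives a polyhedral homeomorphism $h:M\to N$, by Lemma~\ref{lem:ideal}(a). By Lemma~\ref{lem:mod}, $N$ is a Schoenflies modification of a triangulation of $M$. Now apply Lemma~\ref{lem:abs} and Fact 1. The converse follows from Theorem~\ref{thm:K}.

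(b) A polyhedral homeomorphism $h$ restricts to one from $M\setminus\{p\}$ to $N\setminus\{h(p)\}$. These manifolds are then diffeomorphic by (a).

Conversely, suppose that the punctured manifolds are diffeomorphic. By homogeneity we may choose the punctures $p$, $q$ freely. Take each in an open 4-simplex, with barycentric coordinates linearly independent over $\Q$. Then neither lies on a rational simplex of dimension at most 3. Lemma~\ref{lem:rat} gives a polyhedral homeomorphism $M\setminus\{p\}\to N\setminus\{q\}$. It extends to a homeomorphism $h:M\to N$ of the one-point compactifications.

If a rational polyhedron $P$ misses $p$, then $h(P)$ is a rational polyhedron. If $p\in P$, then $p$ is an interior point of $P$ by its choice. So $P'=\overline{M\setminus P}$ is a rational polyhedron missing $p$, and
\[
h(P)=\overline{N\setminus h(P')}\ \cup\ h(P\cap P')
\]
is again a rational polyhedron. The same argument applies to $h^{-1}$. Thus $h$ is polyhedral, and Lemma~\ref{lem:ideal}(a) applies.

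(c) If the conjecture holds, the cells in Lemma~\ref{lem:mod} are PL balls. Coning then gives a PL homeomorphism $M\to N$ without any use of noncompactness.

If it fails, take a Schoenflies ball $B$ which is not a PL ball. Let $\Sigma$ be $B$ with a PL 4-ball attached along the boundary, smoothed by Fact 1. By Fact 2(c), $\Sigma$ is not PL homeomorphic to $S^4$. On the other hand, $\Sigma\setminus\{\mathrm{pt}\}$ is obtained from a triangulation of $S^4\setminus\{\mathrm{pt}\}$ by replacing one 4-simplex with $B$. The two punctured manifolds are diffeomorphic by Lemma~\ref{lem:abs} and Fact 1. By (b), $\Prim\A_\Sigma$ and $\Prim\A_{S^4}$ are homeomorphic.
\end{proof}

\subsection{The net of embedded 4-manifolds and quantum D-branes in $\C_M$}

We now turn to the second theorem of \cite{AK}. A \emph{profile} on $M$ is a continuous function $\delta:M\to[0,1]$ which is not identically zero. Put
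\[
U_\delta=\{x:\delta(x)>0\},\qquad Y_\delta=\{(s,x):0<s\le\delta(x)\}.
\]
Every nonempty open $U\subset M$ equals $U_\delta$ for some profile, for example a truncated distance to $M\setminus U$. The profiles with a given $U_\delta$ form a convex set.

\begin{theorem}\label{thm:brane}
Let $M$ be a smooth 4-manifold.
\begin{enumerate}
\item[(a)] For each profile $\delta$, the formula
\begin{equation}\label{eq:r}
(r_\delta a)(t,x)=a(t\delta(x),x),\qquad t\in(0,1],\ x\in U_\delta,
\end{equation}
defines a surjective unital $\star$-homomorphism $r_\delta:\C_M\to\C_{U_\delta}$. It is a generalized stable quantum D-brane. For a profile $\varepsilon$ on $U_\delta$ one has $r_\varepsilon\circ r_\delta=r_{\delta\varepsilon}$.
\item[(b)] The map $\delta\mapsto\ker r_\delta$ is a bijection from the profiles onto the set of ideals $J$ such that $\C_M/J$ is Morita equivalent to $\C_N$ for some smooth 4-manifold $N$. Any such $N$ is diffeomorphic to $U_\delta$.
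\item[(c)] A smooth 4-manifold $N$ embeds smoothly in $M$ if and only if there is a surjective $\star$-homomorphism $\C_M\to\C_N$. It is diffeomorphic to $M$ if and only if $\C_N$ and $\C_M$ are Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $U=U_\delta$. For $g\in C_0((0,1])$, with $g(0)=0$, and $d\in\A_M$, put
\[
r_\delta(g\otimes d)(t)=g(t\delta)\,d .
\]
The function $g(t\delta)\in C_b(M)$ depends norm-continuously on $t$. It is zero for $t=0$ and vanishes outside $U$. Since $C_0(M)\A_M$ is dense in $\A_M$ and $g(t\delta)C_0(M)\subset C_0(U)$, the right side lies in $\A_U$. The multipliers $g(t\delta)$ are central. So the formula extends to a $\star$-homomorphism $C_0((0,1],\A_M)\to C_0((0,1],\A_U)$, whose unitization satisfies (\ref{eq:r}).

For $\varphi\in C_c(U)$, the image contains $r_\delta(g\otimes\varphi d)=g(t\delta)\varphi\,d$. The functions $g(t\delta(x))\varphi(x)$ span a $\star$-subalgebra of $C_0((0,1]\times U)$ which separates points and vanishes nowhere. It is dense by the Stone--Weierstrass theorem, so $r_\delta$ is onto. Lemma~\ref{lem:pd} gives the K-orientation. The composition rule follows from (\ref{eq:r}) and property (ii), with $\delta\varepsilon$ extended by zero.

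(b) By (\ref{eq:r}) and property (ii) for $\C_U$,
\begin{equation}\label{eq:ker}
\ker r_\delta=\bigcap_{(s,x)\in Y_\delta}J_{s,x}.
\end{equation}
The set $Y_\delta$ is closed in $(0,1]\times M$. By (i) it therefore consists of all $(s,x)$ with $\ker r_\delta\subset J_{s,x}$. So the kernel determines $\delta$.

Conversely, let $\C_M/J$ be Morita equivalent to $\C_N$. A Morita equivalence identifies the ideal lattices and the primitive ideal spaces, and corresponding ideals and quotients are again Morita equivalent \cite{RW}. By (iii), the maximal ideal $\ker\chi$ of $\C_N$ corresponds to that of $\C_M$. The other maximal ideals give a closed embedding
\[
j=(\lambda,\gamma):(0,1]\times N\longrightarrow(0,1]\times M .
\]
By property (ii) for $\C_N$, the ideal $J$ is the intersection of the $J_{s,x}$ over the image $Y$ of $j$. We show in three steps that $Y=Y_\delta$ for a profile $\delta$.

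\emph{The map $\gamma$ does not depend on $t$.} If $y\in N$ is rational, then $\gamma(t,y)$ is rational for all $t$, by (iii). There are only countably many rational points, so the path $t\mapsto\gamma(t,y)$ is constant. Rational points are dense in $N$, so the same holds for all $y$. We write $\gamma(y)$.

\emph{The map $\gamma$ is an open topological embedding.} For fixed $y$, the map $t\mapsto\lambda(t,y)$ is a closed embedding of $(0,1]$ in itself. It is therefore an increasing homeomorphism onto $(0,\lambda(1,y)]$. Any two such intervals intersect, so injectivity of $j$ forces injectivity of $\gamma$. By invariance of domain, $\gamma$ is a homeomorphism onto an open set $U\subset M$.

\emph{The height of $Y$ is a profile.} Put $\delta(\gamma(y))=\lambda(1,y)$, and $\delta=0$ outside $U$. Then $Y=Y_\delta$, and $\delta$ is continuous on $U$. Suppose that $x_n\to x\notin U$ with $\delta(x_n)\ge c>0$. Since $Y$ is closed, $(c,x)\in Y$, which is impossible. So $\delta$ is continuous on $M$.

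Now (\ref{eq:ker}) gives $J=\ker r_\delta$. Thus $\C_N$ is Morita equivalent to $\C_U$, and the induced map on maximal ideals is
\[
(t,y)\mapsto\big(\lambda(t,y)/\lambda(1,y),\ \gamma(y)\big).
\]
It carries $\{1\}\times N$ onto $\{1\}\times U$. In each algebra, divide the ideal $\ker\chi$ by its intersection with all the maximal ideals at $t=1$. The results are $\A_N$ and $\A_U$, which are therefore Morita equivalent. By Theorem~\ref{thm:K}, $N$ is diffeomorphic to $U$.

(c) If $N$ is diffeomorphic to an open set $U_\delta$, then $\C_N\cong\C_{U_\delta}$ by Theorem~\ref{thm:K}, and $r_\delta$ gives the surjection. The converse is (b) applied to the kernel. For the last assertion apply (b) to $J=0$, which corresponds to $\delta\equiv1$.
\end{proof}

For smoothings of $\R^4$ the results combine as follows.

\begin{corollary}\label{cor}
Let $e$ and $e'$ be smooth manifolds homeomorphic to $\R^4$. The following are equivalent:
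\begin{enumerate}
\item[(a)] $e'$ embeds smoothly in $e$;
\item[(b)] there is a surjective quantum D-brane $\C_e\to\C_{e'}$;
\item[(c)] $\Prim\A_{e'}$ is homeomorphic to an open subset of $\Prim\A_e$ which contains the closure of each of its points.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (a) and (b) is Theorem~\ref{thm:brane}(c) together with Lemma~\ref{lem:pd}. The closure of a primitive ideal $P$ contains $I_{\pi(P)}$ and lies in the fibre of $\pi$ through $P$. So the open sets in (c) are exactly the sets $\pi^{-1}(U)\cong\Prim\A_U$ with $U\subset e$ open. A homeomorphism $\Prim\A_{e'}\cong\Prim\A_U$ makes $U$ homeomorphic to $e'$, hence connected, by Lemma~\ref{lem:ideal}(a). Now use Theorem~\ref{thm:prim}(a).
\end{proof}

In particular, an exotic $\R^4$ is small if and only if its algebra is a quotient of $\C_{\R^4}$, the algebra of the standard smoothing. The standard $\R^4$ contains uncountably many pairwise non-diffeomorphic exotic $\R^4$'s \cite{DF}. So $\C_{\R^4}$ carries uncountably many pairwise Morita inequivalent branes, and by Lemma~\ref{lem:pd} they all have the same charge. There is also a smoothing $e_\infty$ of $\R^4$ in which every smoothing embeds \cite{FT}. Hence every exotic $\R^4$, small or large, occurs as a brane in the single algebra $\C_{e_\infty}$.

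\section{Discussion and conclusions}\label{sec:disc}

For the algebras constructed here, the relation between embedded exotic $\R^4$'s and quantum D-branes works in both directions. The algebra of a brane determines its smooth structure. The kernel of the brane determines its position as an open subset, and the only remaining freedom is a convex set of profiles. The selection rule anticipated in \cite{AK}, which should single out the branes with 4-dimensional content, is made explicit by (\ref{eq:ker}).

The results also show where the smooth information is stored. It is absent from the charges: all $\C_M$ are KK-equivalent to $\mathbb C$, and $K_0(\A_M)$ without its order is always a $\Q$-vector space of countably infinite dimension. For an exotic $\R^4$, all of it is present in the ideal lattice of $\A_M$.

Iannella and Weinstein \cite{IW} also state a version of their classification in which the invariant is a partial order of polyhedra. We have not used it, and we have not compared that order with $\Lambda(M)$. If it is determined by $\Lambda(M)$, their statement would contain Theorem~\ref{thm:prim}(a). By Theorem~\ref{thm:prim}(c), it would then also imply the Schoenflies conjecture.

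Three limits of this work should be stated. First, $\A_M$ is not the foliation algebra of \cite{AK}, and we neither use nor prove the relation between exotic $\R^4$'s and Godbillon--Vey classes. Second, our invariants are complete but we have no method for comparing them, so we do not separate any new pair of smoothings. Third, we use the term D-brane in its algebraic sense only. Whether $\C_M$ arises from a string background remains open.

\end{document}
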